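# Betti distances and Galois conjugation in solvable covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y\to X$ be a solvable étale cover of a smooth variety of dimension $d$ over a number field, and let $S$ be a finite set of algebraic points of $Y$. Every embedding of $\bar{\mathbb Q}$ into $\mathbb C$ or $\mathbb C_p$ measures $S$ by the number of small discs needed to cover it. We prove that no complex embedding gives a larger answer than a typical embedding at any other place, up to a factor $O\big((h+c)^d\big)$. Here $h$ bounds the heights of the points, and $c$ is at most the logarithm of the degree of the cover. The exponent $d$ is optimal. As a consequence, in any $\ell$-adic local system on a projective variety, sufficiently many Galois isomorphisms between fibres modulo $\ell^m$ force one of them to come from a short path in the Betti local system.

## 1 Introduction

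**1.1.** The Mumford–Tate conjecture predicts that the Galois action on étale cohomology is governed by the Betti side. Commelin [Co] proved that for abelian varieties it passes to products. The decisive input there is Faltings's theorem, which turns an isomorphism of Galois representations into an isomorphism of Betti realisations. A proof of the conjecture for all abelian varieties has since been announced [OA]. I know that manuscript only through its citation in [JA], and I do not use it.

This article studies the passage from Galois theory to Betti topology at finite level, uniformly in the points, and for arbitrary varieties. It falls short of the conjecture itself: **no new case of the Mumford–Tate conjecture is proved here.**

**1.2 Main theorem.** Let $X$ be a smooth quasi-projective variety of dimension $d\ge1$ over a number field. Consider covers $Y\to X_{\bar{\mathbb Q}}$ built from successive torsors under groups $(\mathbb Z/\ell_i)^{r_i}$, and put $c(Y)=\sum\log\ell_i$. For a finite set $S\subset Y(\bar{\mathbb Q})$, let $h(S)\geq 1$ bound the heights of its images in $X$.

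For $\sigma\colon\bar{\mathbb Q}\to\mathbb C$, let $P_\sigma(S)$ be the largest number of points of $\sigma(S)$ that lie over a fixed compact set and are a fixed distance apart. For $\tau\colon\bar{\mathbb Q}\to\mathbb C_p$, let $N_\tau(S)$ be the number of discs of a fixed radius needed to cover $\tau(S)$. Precise definitions are in 3.3 and 4.2. We will prove theorem 6.1, whose first part reads:

> *Let $p$ be a prime number or $\infty$. There is a constant $C$, independent of $Y$, $S$ and $\sigma$, such that*
> $$\int\Big(\frac{P_\sigma(S)}{N_\tau(S)}\Big)^{1/d}d\tau\ \le\ C\,\big(h(S)+c(Y)\big),$$
> *where the integral is the average over all embeddings $\tau\colon\bar{\mathbb Q}\to\mathbb C_p$.*

The second part says that $P_\sigma(S)$ may be replaced by the degree of the cover when the image of $S$ is sufficiently Zariski dense. The application to local systems is corollary 6.4.

**1.3 Remark.** Neither the height nor the average can be removed.

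1. By weak approximation, the positions of points at two places are independent when heights are unrestricted. Example 6.2 shows that the dependence on $h(S)$ is optimal up to a logarithm.
2. Let $Y\to X$ be the $M$-th power map of $\mathbb G_m$. Take $S=\{\zeta,\dots,\zeta^M\}$, with $\zeta$ of prime order much larger than $M^2$. One complex embedding puts $S$ in a single small disc, while another puts its points a fixed distance apart in $Y(\mathbb C)$.

**1.4 Remark.** The determinant in section 5 belongs to the method of Bombieri–Pila [BP] and Heath-Brown [HB]. Its use with jets and the product formula follows Laurent's interpolation determinants and Bost's slope method [Bo].

The closest earlier work is that of Ellenberg–Lawrence–Venkatesh [ELV] and Brunebarbe–Maculan [BM]. They apply the determinant method on a large but fixed étale cover in order to count integral points. Here the cover varies, and enters only through $c(Y)$. The degrees of the points do not enter at all.

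Bounding Seshadri constants by the area of curves in embedded balls is an idea that I know from Lazarsfeld [La] and Hwang–To [HT]. Lemma 3.2 is an elementary case of results of Dwork–Robba [DR] and Lütkebohmert [Lü]. For curves, the main inequality is close in spirit to the arithmetic Hodge index theorem.

**1.5 Strategy of the proof.**

1. We attach to $S$ an algebraic invariant $J_\kappa(S)$. It is the asymptotic number of conditions imposed on sections of degree $\kappa t$ by vanishing to order $t$ along $S$.
2. Lelong's inequality at one complex embedding gives $P_\sigma(S)\le J_\kappa(S)$, for a $\kappa$ independent of the cover.
3. We bound a non-zero minor of the evaluation matrix at every place. Letting $t\to\infty$ removes all dependence on the equations of $Y$, except for the radii of the discs over which $Y$ splits. Those radii cost $2c(Y)$.
4. The minor is very small at each $\tau$ for which $N_\tau(S)$ is small. The product formula then bounds $J_\kappa(S)$ from above.

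**1.6 Notation.** Fix a number field $K\subset\bar{\mathbb Q}$ and a smooth, geometrically irreducible, closed subvariety $\bar X\subset\mathbb P^n_K$ of dimension $d\geq1$. Fix a dense open $X\subset\bar X$. The homogeneous coordinates are $x_0,\dots,x_n$. We write $h(x)$ for the maximum of $1$ and the absolute logarithmic height of $x$.

Put $\mathbb C_\infty=\mathbb C$ and $\epsilon_\infty=2$, and put $\epsilon_p=1$ for primes $p$. The set $\Sigma_p$ of embeddings $\bar{\mathbb Q}\to\mathbb C_p$ carries its Galois-invariant probability measure. With $\Sigma=\bigsqcup_p\Sigma_p$, the product formula reads $\int_\Sigma\log|\tau a|\,d\tau=0$ for $a\ne0$. All functions that we integrate depend only on the restriction of $\tau$ to some number field.

A superscript $\tau$ denotes base change. Vectors carry the maximum norm. The open and closed polydiscs of radius $r$ in $\mathbb C_p^d$ are $D(r)$ and $D[r]$. For finite $p$, "analytic" means rigid analytic.

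## 2 Charts

**Readme.** *Around each algebraic point we choose coordinates whose radii of validity are controlled by the height. This is Eisenstein's theorem in a family.*

**2.1.** Cover $X$ by finitely many affine opens $U$, each contained in some $\{x_j\ne0\}$ and equipped with an étale map $z\colon U\to\mathbb A^d$. For every $x\in X(\bar{\mathbb Q})$ choose one of these containing $x$. Write $j(x)$ for the index $j$. On $U$ we have the vector of functions $\xi=(x_i/x_j)_{0\le i\le n}$ and the local coordinates $u=z-z(x)$. Note that $\|\tau\xi(x)\|\ge1$ and $\int_\Sigma\log\|\tau\xi(x)\|\,d\tau\le h(x)$.

**2.2 Lemma.** *There is a constant $C$ with the following property. For every $x\in X(\bar{\mathbb Q})$ there are radii $r_\tau(x)\in(0,1]$ with*
$$\int_\Sigma\log\frac1{r_\tau(x)}\,d\tau\le C\,h(x),$$
*such that the inverse of $u$ at $\tau x$ extends to an analytic map $\varphi\colon D(r_\tau(x))\to U^\tau$ satisfying*
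$$\|\xi(\varphi(u))-\tau\xi(x)\|\le\|u\|/r_\tau(x).\tag{2.2.1}$$
*In particular $\|\xi\circ\varphi\|\le\epsilon_p\|\tau\xi(x)\|$.*

*Proof.* As $z$ is étale, we can write
$$\mathcal O(U)=K[z,w_1,\dots,w_e]/(P_1,\dots,P_e)$$
with $\det(\partial P/\partial w)$ invertible. After adding variables and equations, the entries of $\xi$ are among the $w_i$.

Put $v=w-w(x)$ and multiply the equations by the inverse of $(\partial P/\partial w)(x)$. They become $v=\Phi(u,v)$. Here $\Phi$ has bounded degree, and has no constant term and no term of the form $\text{constant}\cdot v_i$. Its coefficients are the values at $x$ of fixed regular functions on $U$. So if $A_\tau$ is the maximum of $1$ and their absolute values under $\tau$, then $\int_\Sigma\log A_\tau\,d\tau\ll h(x)$.

Solve for $v$ as a power series in $u$. Each coefficient in degree $k$ is a universal polynomial in the coefficients of $\Phi$, with non-negative integer coefficients. This polynomial has degree at most $2k-1$. Indeed, by induction, a term of $\Phi$ of degree $a$ in $u$ and $b$ in $v$ contributes degree at most $1+2(k-a)-b$, and $2a+b\ge2$.

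For finite $p$ we may therefore take $r_\tau(x)=A_\tau^{-2}$.

For $p=\infty$, replace all the coefficients of $\Phi$ by $1$. The resulting solution converges, by the implicit function theorem. So the absolute values of the coefficients of $v$ in degree $k$ have sum at most $(C_0A_\tau^2)^k$, for a constant $C_0\geq 1$. Take $r_\tau(x)=(2C_0A_\tau^2)^{-1}$. $\square$

## 3 Solvable covers

**Readme.** *We define the covers and the discs that appear in the main theorem. The only property of the covers that we need is that they split over discs of controlled radius.*

**3.1 Definition.** A *solvable cover* $\pi\colon Y\to X_{\bar{\mathbb Q}}$ is a composite
$$Y=Y_m\to Y_{m-1}\to\dots\to Y_0\to X_{\bar{\mathbb Q}}.$$
Here $Y_0$ is a finite disjoint union of copies of $X_{\bar{\mathbb Q}}$, and $Y_i\to Y_{i-1}$ is a torsor under $(\mathbb Z/\ell_i)^{r_i}$, with $\ell_i$ prime and $r_i\geq1$.

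Its *depth* is $c(Y)=\sum_i\log\ell_i$. The depth does not involve the ranks $r_i$, so it can be far smaller than $\log\deg\pi$.

Put $\lambda_\infty=1$, and $\lambda_p=|\ell_1\cdots\ell_m|_p^2$ for primes $p$. Thus $\sum_p\log(1/\lambda_p)=2c(Y)$.

**3.2 Lemma.** *Let $\tau\in\Sigma_p$, let $\varphi\colon D(r)\to X^\tau$ be analytic, and let $y\in Y^\tau(\mathbb C_p)$ lie over $\varphi(0)$. Then the restriction of $\varphi$ to $D(\lambda_pr)$ has an analytic lift to $Y^\tau$ that sends $0$ to $y$.*

*Proof.* For $p=\infty$ the polydisc is simply connected, so let $p$ be finite. Lifts that agree at the origin glue. By induction along the tower, it therefore suffices to consider a $\mathbb Z/\ell$-torsor over a closed polydisc $D[r']$ with $r'\in|\mathbb C_p^\times|$. We show that it splits over $D[\,|\ell|_p^2r']$.

The Tate algebra is factorial. By Kummer theory, the torsor is thus obtained by extracting an $\ell$-th root of a unit. Up to a constant this unit is $1+f$, with $f(0)=0$ and $\sup|f|<1$.

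If $\ell\ne p$, the binomial series for $(1+f)^{1/\ell}$ converges on $D[r']$. If $\ell=p$, then on $D[\,|p|^2r']$ we have $\sup|f|<|p|^2\le|p|^{p/(p-1)}$, and the series converges there. $\square$

**3.3 Definition.** Fix $p$ and real numbers $0<\rho<r\le1$, and let $\tau\in\Sigma_p$. An *$(r,\rho)$-cell* of $Y^\tau$ is a set $s(D[\rho])$, where $s\colon D(r)\to Y^\tau$ is analytic and satisfies the following for some indices $i_0,\dots,i_d$.

1. On the image of $\pi\circ s$ we have $|x_i|\le\epsilon_p|x_{i_0}|$ for all $i$.
2. There are constants $b_a$ with $(x_{i_a}/x_{i_0})(\pi s(u))=b_a+u_a$ for $1\le a\le d$.

Let $S\subset Y(\bar{\mathbb Q})$ be finite and non-empty. We define $N_\tau(S)$ as the least number of parts in a partition of $\tau(S)$ in which every part lies in a cell or is a single point. We also put $h(S)=\max_{y\in S}h(\pi y)$.

**3.4 Example.**

1. Let $v$ be a finite place of $K$ at which the closure $\mathcal X$ of $\bar X$ in $\mathbb P^n_{\mathcal O_v}$ is smooth. Suppose that $X=\bar X$, and that $Y$ is defined over $K$ and extends to a finite étale cover $\mathcal Y\to\mathcal X$. At any point of the special fibre, $d$ of the functions $x_i/x_{i_0}$ are étale coordinates, for a suitable $i_0$. By Hensel's lemma, the points of $Y(K_v)$ with a given reduction lie in one $(1,|\varpi_v|)$-cell, where $\varpi_v$ is a uniformiser.
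2. Suppose that $X=\bar X$ and $p=\infty$. Give $Y^\tau(\mathbb C)$ the path metric of the pulled-back Fubini–Study form. By compactness there are $r,\delta_0>0$ such that every ball of radius $\delta_0$ in $X^\tau(\mathbb C)$ lies in an $(r,r/2)$-cell. By lifting paths, the same holds in $Y^\tau(\mathbb C)$ with the same $r$ and $\delta_0$.

## 4 The jet rank

**Readme.** *We introduce the algebraic invariant through which different places are compared, and bound it from below at a complex place.*

**4.1 Definition.** Let $\bar Y$ be the normalisation of $\bar X_{\bar{\mathbb Q}}$ in $Y$. It is finite over $\bar X_{\bar{\mathbb Q}}$, so the pullback $\mathcal O(1)$ is ample. For integers $\kappa,t\ge1$, let $R_\kappa(S,t)$ be the rank of
$$\mathrm H^0(\bar Y,\mathcal O(\kappa t))\longrightarrow\bigoplus_{y\in S}\mathcal O(\kappa t)\otimes\mathcal O_{Y,y}/\mathfrak m_y^t.\tag{4.1.1}$$
The *jet rank* of $S$ is
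$$J_\kappa(S)=\limsup_{t\to\infty}\ d!\,R_\kappa(S,t)/t^d.$$
It increases with $S$. It equals $\#S$ if (4.1.1) is surjective for all large $t$.

**4.2 Definition.** Fix $\delta>0$ and a compact subset $\mathcal B$ of the disjoint union of the manifolds $X(\mathbb C)$, taken over all embeddings $K\to\mathbb C$. For $\sigma\in\Sigma_\infty$, give $Y^\sigma(\mathbb C)$ the path metric of the pulled-back Fubini–Study form. Let $P_\sigma(S)$ be the largest size of a subset of $\sigma(S)$ that lies over $\mathcal B$ and has mutual distances at least $\delta$.

**4.3 Proposition.** *There is an integer $\kappa_0$, depending only on $X$, $\mathcal B$ and $\delta$, such that $P_\sigma(S)\le J_{\kappa_0}(S)$ for all $Y$, $S$ and $\sigma$.*

*Proof.* We may replace $S$ by a subset realising $P_\sigma(S)$. Ranks do not change under extension of scalars, so we work over $\mathbb C$ via $\sigma$. Let $\omega$ be the Fubini–Study form representing $\mathcal O(1)$.

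By compactness there is $a>0$ with the following property. Every $x\in\mathcal B$ is the centre of a holomorphically embedded unit ball in $X(\mathbb C)$, all of whose points are joined to $x$ inside the ball by paths of length less than $\delta/2$, and on which $\omega$ is at least $a$ times the Euclidean form. Lift these balls to the points of $S$. The lifts are pairwise disjoint.

Let $H$ be the class of $\mathcal O(1)$, and let $\Gamma\subset\bar Y$ be an irreducible curve. Lelong's inequality says that an analytic curve in the unit ball has area at least its multiplicity at the centre times the area of the unit disc. Therefore
$$H\cdot\Gamma=\int_\Gamma\pi^*\omega\ \ge\ a\sum_{y\in S}\operatorname{mult}_y\Gamma.$$

Fix an integer $b\ge1/a$. Blow up the smooth points $S$ of $\bar Y$, and let $E$ be the exceptional divisor. Then $bH-E$ has non-negative degree on all strict transforms, and on all curves in $E$. So it is nef.

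For large $b'$, which may depend on $Y$ and $S$, the class $b'H-E$ is ample. The class $(b+1)H-E$ is a convex combination of these two with positive coefficients, hence is ample.

Put $\kappa_0=b+1$. By Serre vanishing, $\mathrm H^1\big(t(\kappa_0H-E)\big)=0$ for large $t$. Since $\mathrm H^0(\mathcal O_{tE})=\bigoplus_y\mathcal O_{Y,y}/\mathfrak m_y^t$, the map (4.1.1) with $\kappa=\kappa_0$ is then surjective. $\square$

## 5 The main proposition

**Readme.** *This section bounds the jet rank from above. All the arithmetic of the article is here.*

**5.1 Proposition.** *Fix $p$, $r$, $\rho$ and $\kappa$. There is a constant $C$, depending only on these data and on $X$, such that for every solvable cover $Y$ and every finite non-empty $S\subset Y(\bar{\mathbb Q})$,*
$$\int_{\Sigma_p}\Big(\frac{J_\kappa(S)}{N_\tau(S)}\Big)^{1/d}d\tau\ \le\ C\,\big(h(S)+c(Y)\big).$$

The proof occupies 5.2–5.7. We keep $Y$ and $S$ fixed, put $k=\kappa t$, and let $t\to\infty$. Terms written $o(t)$ may depend on $Y$ and $S$. The constants $C_i$ may not.

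**5.2 A spanning set.** The ring $\bigoplus_{e\ge0}\mathrm H^0(\bar Y,\mathcal O(e))$ is a finite module over $\bar{\mathbb Q}[x_0,\dots,x_n]$. Fix finitely many homogeneous generators. Call a section *basic* if it is a monomial times a generator. The basic sections of degree $k$ span $\mathrm H^0(\bar Y,\mathcal O(k))$.

Each generator satisfies a monic equation with homogeneous polynomial coefficients. Hence there are numbers $M_q\ge1$, one for each place $q$ of $\mathbb Q$, independent of $k$ and almost all equal to $1$, such that
$$|F/x_j^k|\le M_q\max_i|x_i/x_j|^k.\tag{5.2.1}$$
This holds for all basic $F$ of degree $k$ and all $\tau\in\Sigma_q$, at every point of $Y^\tau(\mathbb C_q)$ where $x_j\ne0$.

**5.3 A determinant.** Let $y\in S$ and $x=\pi(y)$. The coordinates $u$ of 2.1 identify $\hat{\mathcal O}_{Y,y}$ with $\bar{\mathbb Q}[[u]]$. For $\alpha\in\mathbb N^d$ with $|\alpha|<t$, let $e_{y,\alpha}(F)$ be the coefficient of $u^\alpha$ in $F/x_{j(x)}^k$.

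Put $R=R_\kappa(S,t)$. Choose $R$ pairs $(y,\alpha)$ and $R$ basic sections $F_1,\dots,F_R$ such that
$$\Delta=\det\big(e_{y,\alpha}(F_l)\big)\ne0.$$
We call the chosen pairs the *rows*. Since $1\le R\le t^d\,\#S$, we have $\log R!=R\cdot o(t)$.

**5.4 The estimate at every place.** Let $\tau\in\Sigma_q$. By lemma 3.2, the chart $\varphi$ of lemma 2.2 lifts through $\tau y$ on $D(\lambda_qr_\tau(x))$. Cauchy's inequality and (5.2.1) give
$$|\tau e_{y,\alpha}(F_l)|\ \le\ B_\tau(y):=M_q\,\big(\epsilon_q\|\tau\xi(x)\|\big)^k\,\big(\lambda_qr_\tau(x)\big)^{-t}.$$
Hence
$$|\tau\Delta|\le\prod_{\text{rows}}B_\tau(y),\tag{5.4.1}$$
with an extra factor $R!$ when $q=\infty$. By 2.1, lemma 2.2 and definition 3.1,
$$\int_\Sigma\log B_\tau(y)\,d\tau\le C_1t\,\big(h(S)+c(Y)\big)+o(t).\tag{5.4.2}$$
The numbers $M_q$, over which we have no control, contribute only to the $o(t)$.

**5.5 Expansion in a cell.** Now let $\tau\in\Sigma_p$. Put
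$$\eta=\frac{r-\rho}{24},\qquad\vartheta=\frac{r+\rho}{2r}<1.$$
Partition $\tau(S)$ into $N=N_\tau(S)$ parts as in definition 3.3.

*Claim.* For each part there are $A>0$ and elements $a_{\beta,l}\in\mathbb C_p$, indexed by $\beta\in\mathbb N^d$ and $1\le l\le R$, such that every row $(y,\alpha)$ belonging to that part has an expansion
$$\tau e_{y,\alpha}(F_l)=\sum_\beta T_{y,\alpha,\beta}\,a_{\beta,l},\qquad|a_{\beta,l}|\le A,\qquad A\,|T_{y,\alpha,\beta}|\le2^k\eta^{-t}B_\tau(y)\,\vartheta^{|\beta|}.\tag{5.5.1}$$
The point is that $a_{\beta,l}$ does not depend on the row, and $T_{y,\alpha,\beta}$ does not depend on $l$.

If the part is a single point $y$, take $A=B_\tau(y)$ and let $T_{y,\alpha,\beta}$ be the Kronecker symbol $\delta_{\alpha\beta}$. Take $a_{\beta,l}=\tau e_{y,\beta}(F_l)$ for $|\beta|<t$, and $0$ otherwise. This works because $\eta\le\vartheta$.

Suppose that the part lies in a cell, with data $s$, $i_a$ and $b_a$. Put $v_a=(x_{i_a}/x_{i_0}-b_a)/r$. Along $s$, the function $v$ is a coordinate with values in $D(1)$. By (5.2.1) we can expand
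$$F_l/x_{i_0}^k=\sum_\beta a_{\beta,l}\,v^\beta,\qquad|a_{\beta,l}|\le A:=M_p\epsilon_p^k.$$

The map $s$ is a local isomorphism, so this identity holds near every point $\tau y$ of the part. In the coordinates $u$ at $\tau y$ it reads
$$F_l/x_{j(x)}^k=\sum_\beta a_{\beta,l}\,\big(\xi_{i_0}^k\,v^\beta\big)\circ\varphi.$$
Let $T_{y,\alpha,\beta}$ be the coefficient of $u^\alpha$ in $(\xi_{i_0}^kv^\beta)\circ\varphi$.

We estimate it on $D(\eta r_\tau(x))$. By (2.2.1), the vector $\xi\circ\varphi$ moves there by at most $\eta\|\tau\xi(x)\|$. At the origin we have $|\xi_{i_0}|\ge\frac12\|\tau\xi(x)\|$. So $|\xi_{i_0}|\ge\frac14\|\tau\xi(x)\|$ throughout, and every ratio $\xi_i/\xi_{i_0}$ moves by at most $12\eta$. Consequently
$$\|v\circ\varphi\|\le(\rho+12\eta)/r=\vartheta.$$
The series thus converges uniformly on this polydisc, which justifies taking coefficients term by term. Cauchy's inequality gives
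$$|T_{y,\alpha,\beta}|\le\big(\epsilon_p\|\tau\xi(x)\|\big)^k\big(\eta r_\tau(x)\big)^{-t}\vartheta^{|\beta|}.$$
Since $\lambda_p\le1$, this proves the claim.

**5.6 The estimate above $p$.** Expand $\tau\Delta$ by multilinearity in the rows, using (5.5.1). The terms are indexed by the choices of a multi-index $\beta$ for every row. A term vanishes if two rows of the same part receive the same $\beta$.

Let $W$ be the least value of $\sum_{\text{rows}}|\beta|$ among the remaining choices. For those choices we have $\vartheta^{\sum|\beta|}\le\vartheta^{W/2}\vartheta^{\sum|\beta|/2}$. Summing over them gives
$$|\tau\Delta|\le R!\;\vartheta^{W/2}\,(1-\vartheta^{1/2})^{-dR}\prod_{\text{rows}}2^k\eta^{-t}B_\tau(y).$$

For $L\geq0$, at most $(L+1)^d$ multi-indices satisfy $|\beta|<L$. So among $R'$ distinct multi-indices, at least half satisfy $|\beta|\ge(R'/2)^{1/d}-1$. If the parts have $R_1,\dots,R_N$ rows, convexity gives
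$$W\ \ge\ \sum_\nu(R_\nu/2)^{1+1/d}-R\ \ge\ \tfrac14R\,(R/N)^{1/d}-R.$$
We conclude that
$$\log|\tau\Delta|\le\sum_{\text{rows}}\log B_\tau(y)+R\big(C_2t+o(t)\big)-\frac{\log(1/\vartheta)}8\,R\Big(\frac R{N_\tau(S)}\Big)^{1/d}.\tag{5.6.1}$$

**5.7 Conclusion.** Apply the product formula to $\Delta$. Use (5.6.1) on $\Sigma_p$ and (5.4.1) elsewhere, insert (5.4.2), and divide by $Rt$. As $h(S)\ge1$, the result is
$$\int_{\Sigma_p}\Big(\frac{R_\kappa(S,t)}{t^d\,N_\tau(S)}\Big)^{1/d}d\tau\ \le\ C_3\big(h(S)+c(Y)\big)+o(1).$$
Taking the upper limit over $t$ proves proposition 5.1. $\square$

## 6 The main theorem

Call a finite subset of $X(\bar{\mathbb Q})$ *$e$-generic* if, for every $t\ge1$, no non-zero section of $\mathcal O_{\bar X}(et)$ over $\bar{\mathbb Q}$ vanishes to order at least $t$ at all of its points.

**6.1 Theorem.** *Fix $X$, a place $p$ of $\mathbb Q$, radii $0<\rho<r\le1$, a compact set $\mathcal B$ and $\delta>0$. There is a constant $C$ such that the following hold for every solvable cover $\pi\colon Y\to X_{\bar{\mathbb Q}}$ and every finite non-empty $S\subset Y(\bar{\mathbb Q})$.*

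1. *For every $\sigma\in\Sigma_\infty$,*
$$\int_{\Sigma_p}\Big(\frac{P_\sigma(S)}{N_\tau(S)}\Big)^{1/d}d\tau\le C\big(h(S)+c(Y)\big).$$
2. *If $Y$ is connected and $\pi(S)$ is $(\deg\pi)$-generic, then*
$$\int_{\Sigma_p}\Big(\frac{\deg\pi}{N_\tau(S)}\Big)^{1/d}d\tau\le C\big(h(S)+c(Y)\big).$$

*Proof.* The first part is the combination of propositions 4.3 and 5.1.

For the second, suppose that a non-zero $F\in\mathrm H^0(\bar Y,\mathcal O(t))$ vanishes to order $t$ along $S$. Its norm is a non-zero section of $\mathcal O_{\bar X}(t\deg\pi)$ that vanishes to order at least $t$ along $\pi(S)$. This contradicts the assumption.

So (4.1.1) is injective for $\kappa=1$, and $J_1(S)=\deg\pi\cdot\deg\bar X$. Now apply proposition 5.1. $\square$

**6.2 Example.** Take $X=\mathbb G_m^d\subset(\mathbb P^1)^d$ in the Segre embedding, and let $\mathcal B$ be the compact torus. Let $p$ be an odd prime, and take $(r,\rho)=(1,1/p)$. Let $\pi$ be the $M$-th power map with $M=2^m$, so that $c(Y)=\log M$. Put
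$$y_j=\frac{M+pj\sqrt{-1}}{M-pj\sqrt{-1}}\quad(1\le j\le M),\qquad S=\{y_1,\dots,y_M\}^d.$$

The $y_j$ lie on the unit circle, with gaps $\gg_p1/M$. The pulled-back metric stretches the circle by $M$. So $P_\sigma(S)=M^d$, for a $\delta$ that does not depend on $M$.

All the $y_j$ are congruent to $1$ modulo $p$, so $N_\tau(S)=1$ for all $\tau\in\Sigma_p$. The left side of theorem 6.1(1) is therefore $M$, whereas $h(S)\ll M\log M$. Hence $h(S)$ cannot be replaced by any smaller power of itself.

**6.3 Corollary.** *Suppose that $X$ is projective. Take for $\mathcal B$ the whole space, and let $\delta$ be sufficiently small. There is a constant $C$ with the following property. Let $Y$ be a solvable cover that descends to $K$, and let $S\subset Y(\bar{\mathbb Q})$ be finite, non-empty and stable under $\operatorname{Gal}(\bar{\mathbb Q}/K)$. Then for any two complex embeddings $\sigma$ and $\sigma'$,*
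$$P_\sigma(S)\le C\big(h(S)+c(Y)\big)^d\,P_{\sigma'}(S).$$
*If $Y$ is connected and $\pi(S)$ is $(\deg\pi)$-generic, then also*
$$\deg\pi\le C\big(h(S)+c(Y)\big)^d\,P_{\sigma'}(S).$$

*Proof.* The balls of radius $\delta$ around a maximal $\delta$-separated subset cover $\sigma'(S)$. Example 3.4(2) then gives $N_{\sigma'}(S)\le P_{\sigma'}(S)$.

Since $S$ is Galois stable, $N_\tau(S)$ depends only on $\tau|_K$. So it equals $N_{\sigma'}(S)$ on a subset of $\Sigma_\infty$ of measure at least $1/[K:\mathbb Q]$. Apply theorem 6.1 with $p=\infty$. $\square$

We finish with the comparison between Galois isomorphisms and Betti isomorphisms. Let $X$ be projective and fix $K\subset\bar{\mathbb Q}\subset\mathbb C$. Let $\mathbb L$ be a lisse sheaf of free $\mathbb Z_\ell$-modules of rank $b$ on $X$.

Assume that $\mathbb L/\ell$ is geometrically constant. This can always be arranged by replacing $X$ with a finite étale cover. Fix a place $v\nmid\ell$ at which the closure $\mathcal X$ of $X$ in $\mathbb P^n_{\mathcal O_v}$ is smooth and $\mathbb L$ extends to $\mathcal X$.

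**6.4 Corollary.** *For every $\delta>0$ there is a constant $C$ with the following property. Let $m\geq 1$ and $h\geq1$, and let*
$$\varrho\colon\operatorname{Gal}(\bar{\mathbb Q}/K)\to\mathrm{GL}_b(\mathbb Z/\ell^m)$$
*be unramified at $v$. Let $z$ be the order of the centraliser of $\varrho(\mathrm{Frob}_v)$. Let $x_1,\dots,x_N\in X(K)$ be distinct points of height at most $h$, with Galois-equivariant isomorphisms $\phi_i\colon\varrho\to\mathbb L_{x_i}/\ell^m$. If*
$$N>C\,z\,(h+m)^d,$$
*then for some $i\ne j$ the isomorphism $\phi_j\phi_i^{-1}$ is parallel transport along a path of length less than $\delta$ from $x_i$ to $x_j$ in $X(\mathbb C)$.*

*Proof.* Let $Y=\underline{\mathrm{Isom}}(\varrho,\mathbb L/\ell^m)$, a finite étale cover of $X$ over $K$. Reducing modulo successive powers of $\ell$ exhibits $Y_{\bar{\mathbb Q}}$ as a solvable cover of depth $(m-1)\log\ell$. The pairs $(x_i,\phi_i)$ form a set $S\subset Y(K)$ of size $N$.

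The cover extends to a finite étale $\mathcal Y\to\mathcal X$. Let $k_v$ be the residue field. The $k_v$-points of $\mathcal Y$ over a point of $\mathcal X(k_v)$ are the Frobenius-equivariant isomorphisms, of which there are either $0$ or $z$. By example 3.4(1),
$$N_\tau(S)\le z\cdot\#\mathcal X(k_v)$$
for all $\tau$ that induce $v$. These $\tau$ have measure at least $1/[K:\mathbb Q]$.

Theorem 6.1(1) gives $P_\sigma(S)\le Cz(h+m)^d<N$, where $\sigma$ is the fixed embedding. So two points of $S$ are joined by a path of length less than $\delta$ in $Y(\mathbb C)$. Parallel transport along its image in $X(\mathbb C)$ carries $\phi_i$ to $\phi_j$. $\square$

**6.5 Remark.** The pigeonhole principle in $Y(\mathbb C)$ reaches the same conclusion only when $N$ is comparable to the degree of the cover. For full symplectic monodromy, a single component of $Y$ already has degree of order $\ell^{mb(b+1)/2}$. By contrast, $z\ll\ell^{mb}$ when Frobenius has distinct eigenvalues on $\mathbb L$ at the reduction of one of the $x_i$. The corollary makes no assumption on Hodge numbers, and $\mathbb L$ need not come from abelian varieties.
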